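\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OS}{\mathcal{O}_{k,S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\bar{k}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Counting and Classifying the Solutions of One-Parameter Families of Unit Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $f(t)u+g(t)v=h(t)$ in an $S$-integer $t$ and $S$-units $u,v$ of a number field $k$, where $f$, $g$, and $h$ are nonconstant pairwise coprime polynomials of maximal degree $d$. We determine exactly when it can have infinitely many nontrivial solutions. For general polynomials with $d\geq 3$, we extend a finiteness theorem of Levin to all triples of degrees and to all $t$ of degree at most $d-2$ over $k$; the bound $d-2$ is optimal. Unless two of the polynomials are linear, we also bound the number of solutions in terms of $d$, the height of the polynomials, and the cardinality of $S$ alone.
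\end{abstract}

\section{Introduction}

Let $k$ be a number field and let $S$ be a set of $s$ places of $k$ that includes the archimedean ones. By work of Siegel and Mahler, the equation $au+bv=c$, with $a,b,c\in k^*$, has finitely many solutions $u,v\in\OS^*$. Evertse \cite{Ev} showed that there are at most $3\cdot 7^{4s}$ of them, whatever the field and the places may be. Levin \cite{Le} allowed the coefficients to depend on a further unknown, which leads to the equation
\begin{equation}\label{unit}
f(t)u+g(t)v=h(t),\qquad u,v\in\OS^*,
\end{equation}
with $f,g,h\in k[T]$. A solution is called \emph{trivial} if $f(t)g(t)h(t)=0$.

\begin{theorem}[Levin]\label{levin}
If $f,g,h$ are general nonconstant polynomials with $\deg f+\deg g=\deg h>2$, then \eqref{unit} has finitely many nontrivial solutions with $t\in k$.
\end{theorem}

The solutions with $t\in\OS$ were shown to lie on finitely many curves by Corvaja and Zannier \cite{CZ3,CZ4} when the three degrees $d_1,d_2,d_3$ are equal, and by Huang, Levin, and Xiao \cite{HLX} when $\max(d_i+1)<\frac95\min d_i$. Wang and Xiao \cite{WX} extended these results to more terms. Here we look for a bound in the style of Evertse's, for the largest degree that $t$ may have over $k$, and for the exact condition behind the word ``general''.

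Throughout, $f,g,h$ are nonconstant and pairwise coprime, $d$ is their largest degree, and
\[
B=1+\hgt(f,g,h),
\]
where $\hgt(f,g,h)$ is the absolute logarithmic projective height of the vector of all their coefficients. A \emph{solution of degree $e$} is a triple $(t,u,v)$ satisfying \eqref{unit} with $t\in\kb$ and $[k(t):k]=e$. If more than one of $f,g,h$ has degree $d$, we also require $t$ to be integral over $\OS$. Otherwise no integrality is imposed.

\begin{theorem}\label{gen}
Let $d_1,d_2,d_3$ be positive integers with $d=\max d_i\geq 3$. For general $f,g,h\in k[T]$ of these degrees, \eqref{unit} has finitely many nontrivial solutions of degree at most $d-2$. If at most one $d_i$ equals $1$, then their number is at most
\[
(CB)^{2s},
\]
and at most $C^s$ of them have $\hgt(u,v)>CB$. Here $C$ is effectively computable and depends only on $d$.
\end{theorem}

The excluded triples lie in a proper Zariski-closed set depending only on the degrees. Theorem \ref{levin} is the finiteness assertion for $d_1+d_2=d_3$ and solutions of degree one, and the quantitative assertion always applies in that case.

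The bound $d-2$ cannot be raised. Suppose that $d_3>d_1,d_2$, let $\gamma$ be a zero of $f$, and put $v=h(\gamma)/g(\gamma)$. For $k$ and $S$ large enough, the roots of $(uf+vg-h)/(T-\gamma)$ give infinitely many nontrivial solutions of degree at most $d-1$. For these degrees, Theorem \ref{gen} is a strong form of Hilbert irreducibility: with finitely many exceptions, $uf+vg-h$ is irreducible over $k$ whenever it is coprime to $fgh$. We also note that no bound polynomial in $s$ is possible, even for a single value of $t$ \cite{EST}.

For $t\in\OS$ we can say exactly which triples are exceptional. For $(\alpha,\beta)=(T,1)$ or $(1,T)$, define Lucas polynomials by
\[
L_0=0,\qquad L_1=1,\qquad L_{n+1}=\alpha L_n-\beta L_{n-1}.
\]

\begin{theorem}\label{class}
Equation \eqref{unit} has infinitely many nontrivial solutions with $t\in\OS$, after some finite enlargement of $k$ and $S$, if and only if one of the following holds.
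\begin{enumerate}
\item[(a)] There are $a,b\in\kb^*$, $\tau\in\kb$, and $p,q\in\mathbb Z$ such that
\[
a(T-\tau)^pf+b(T-\tau)^qg=h.
\]
\item[(b)] Up to order, constant factors, and an affine change of variable over $\kb$, the polynomials $f,g,h$ are obtained from $L_i$, $L_{i+j}$, $\beta^iL_j$ by removing their common factor, for some $i,j\geq1$ and one of the two choices of $(\alpha,\beta)$.
\end{enumerate}
\end{theorem}

An instance of (b) is $(t-1)u+(1-2t)v=t^3$, with the solutions $(t,u,v)=(x-x^2,x^4,x^3)$. Both theorems rest on Theorem \ref{count}, which counts the solutions outside parametric families without assuming that $f,g,h$ are general.

A proof of an effective form of Vojta's conjecture has recently been announced \cite{OA}; see the account in \cite[\S1]{Me}. We do not use it. Granting it, one obtains the degeneracy of integral points in far greater generality than here, with height bounds depending on the degree and discriminant of $k$ and on the primes in $S$. What our theorems add to this is the determination of the exceptional curves, and a count that involves $k$ and $S$ only through the exponent $s$.

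Some natural statements remain beyond our method. We cannot allow one of $f,g,h$ to be constant, or drop integrality when the largest degree is repeated. We do not bound the heights of the $C^s$ large solutions. Nor can we remove $B$ from the count; the corresponding height-free bound for a single rational function is conjectured in \cite{KLSTYZ}.

The idea of the proof is to view $t$ as a root of $uf+vg-h$. The subspace theorem shows that, at the places of $S$, the roots of a rational factor of this polynomial are essentially both its largest and its smallest roots. So all the roots have about the same size. Since $f,g,h$ are nonconstant, this is impossible when $(u,v)$ has large height.

\section{Elementary Observations}

We normalize the absolute values $|\cdot|_w$ of $k$ so that the product formula holds and $\hgt(x_1,\ldots,x_n)=\sum_w\log\max(1,|x_1|_w,\ldots,|x_n|_w)$ is the absolute height. Each is extended to $\kb$. The height of a polynomial is the projective height of its coefficients.

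The letter $C$ denotes a large constant that may change from line to line. It and all implied constants are effective and depend only on $d$, or in Section \ref{sec3} on the parameters named there. We write $O_w(B)$ for a quantity of absolute value at most $b_w$, where $\sum_wb_w\leq CB$. We use standard height estimates \cite[Ch.~1]{BG} freely. In particular, the factors and roots of a nonzero polynomial of bounded degree and height $O(B)$ have height $O(B)$.

\begin{definition}
A solution $(t,u,v)$ is \emph{parametric} if $uf+vg=h$ in $k[T]$, or if there are integers $(p,q)\neq(0,0)$ and a factor $M\in\kb[X^{\pm1}][T]$ of
\[
uX^pf(T)+vX^qg(T)-h(T),
\]
monic in $T$, such that $M(1,T)$ is the minimal polynomial of $t$ over $k$. Otherwise the solution is \emph{isolated}.
\end{definition}

Recall that a ball of radius $R$ in an $N$-dimensional real normed space is covered by at most $(1+2R/\eta)^N$ balls of radius $\eta$ with centers in it.

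\begin{lemma}\label{small}
For $H\geq1$, at most $(858H)^s$ elements of $\OS^*$ have height at most $H$.
\end{lemma}

\begin{proof}
The vectors $(\log|x|_w)_{w\in S}$ lie in an $\ell^1$-ball of radius $2H$, which we cover by at most $(33H)^s$ balls of radius $1/8$. At each archimedean place, divide the possible arguments into $26$ arcs of length less than $1/4$. Let $\xi$ be the quotient of two units in the same ball and the same arcs. The inequality $|\zeta-1|\leq|\log\zeta|\max(1,|\zeta|)$ for $\zeta\in\mathbb C^*$ and the inequality of the means give $\prod_w|\xi-1|_w\leq\frac12\exp(\hgt\xi)<1$. Hence $\xi=1$.
\end{proof}

The restriction of \eqref{unit} to a coset of a subtorus is usually a trinomial. Reducible trinomials over function fields were studied in depth by Schinzel \cite{Sc}. We need only the following facts.

\begin{lemma}\label{tri}
Let $F$ be algebraically closed of characteristic zero, let $A_1,A_2,A_3\in F[T]$ be nonconstant and pairwise coprime, and let $0<m<n$ be coprime integers. Put
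\[
P=A_1Z^n+A_2Z^m+A_3,\quad \theta=(-1)^n\frac{A_1^mA_3^{n-m}}{A_2^n},\quad \lambda(x)=x^m(1-x)^{n-m}.
\]
\begin{enumerate}
\item[(a)] The map $Z\mapsto x=-A_1Z^{n-m}/A_2$ is a bijection from the roots of $P$ to the roots of $\lambda(x)-\theta$. The latter polynomial has Galois group $\mathfrak S_n$ over $F(\theta)$.
\item[(b)] If the $A_i$ are not all linear and $P$ is reducible in $F[T,Z]$, then the fiber of $\theta:\PP^1\to\PP^1$ over $\lambda(m/n)$ has at most $\deg\theta-2$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $P=0$ says that $1-x=-A_3/(A_2Z^m)$. Thus $x$ prescribes $Z^{n-m}$ and $Z^m$. These values are compatible exactly when $\lambda(x)=\theta$, and then they determine $Z$.

The map $\lambda$ is unramified outside $0$, $\infty$, and $\lambda(m/n)$. Its monodromy is generated by an $n$-cycle at $\infty$ and a transposition at $\lambda(m/n)$, whose product has cycles of lengths $m$ and $n-m$. If the $n$-cycle is $i\mapsto i+1$ on $\mathbb Z/n$, the transposition has the form $(i,i+m)$. Since $\gcd(m,n)=1$, they generate $\mathfrak S_n$.

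If $P$ is reducible, some set of $j$ roots, $0<j<n$, is Galois stable over $F(T)$. So $\theta$ factors through the cover of degree $\binom nj$ given by the action of $\mathfrak S_n$ on $j$-element sets. A transposition interchanges $\binom{n-2}{j-1}$ pairs of such sets. The fiber in (b) therefore has at most
\[
\Bigl(1-\frac{j(n-j)}{n(n-1)}\Bigr)\deg\theta\leq\deg\theta-\frac{\deg\theta}{n}
\]
points. Finally, $\deg\theta>n$ because the $A_i$ are not all linear.
\end{proof}

\section{Integral Points on Certain Affine Hypersurfaces}\label{sec3}

We use the following quantitative subspace theorem \cite[Theorem 2.1]{EF2}.

\begin{theorem}[Evertse, Ferretti]\label{EF}
Let $\ell\geq2$ and $0<\eta\leq1$. Let $\mathcal L$ be a set of at most $R$ linear forms in $\ell$ variables over $k$, and let $H_{\mathcal L}$ be the multiplicative projective height of the vector of their $\ell\times\ell$ determinants. For each place $w$, let $L_{1w},\ldots,L_{\ell w}\in\mathcal L$ be linearly independent, and put $\Delta=\prod_w|\det(L_{1w},\ldots,L_{\ell w})|_w$. Let $c_{iw}$ be real numbers, almost all zero, with $\sum_ic_{iw}=0$ for each $w$ and $\sum_w\max_ic_{iw}\leq1$. Then the $\mathbf z\in k^\ell$ that satisfy
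\[
\prod_w\max_i|L_{iw}(\mathbf z)|_wQ^{-c_{iw}}\leq\Delta^{1/\ell}Q^{-\eta}
\]
for some $Q\geq\max(H_{\mathcal L}^{1/R},\ell^{1/\eta})$ lie in at most
\[
10^62^{2\ell}\ell^{10}\eta^{-3}\log(3R/\eta)\log(\eta^{-1}\log3R)
\]
proper linear subspaces of $k^\ell$.
\end{theorem}

In this section $n$ and $D$ are fixed positive integers and $B\geq1$ is any real number. For $w\notin S$ we fix real numbers $\rho_w\geq1$, almost all equal to $1$, with $\sum_{w\notin S}\log\rho_w\leq B$. Let
\[
\Psi=\sum a_{\alpha j}\mathbf X^\alpha Y^j\in k[X_1^{\pm1},\ldots,X_n^{\pm1},Y]
\]
have degree $r\geq1$ in $Y$, height at most $B$, and all exponents at most $D$ in absolute value.

\begin{definition}
A zero $(\bx,y)\in(\OS^*)^n\times k^*$ of $\Psi$ is \emph{admissible} if $|y|_w\leq\rho_w$ for all $w\notin S$. We then put $\rho_w=|y|_w$ for $w\in S$ and define its \emph{defect} by
\[
\delta=\sum_w\log\max_{\alpha,j}|a_{\alpha j}\bx^\alpha|_w\,\rho_w^{\,j-r}.
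\]
\end{definition}

Multiplying $\Psi$ by a constant or by a monomial in $\mathbf X$ does not change $\delta$. If $\Psi$ is monic in $Y$, every term of the sum is nonnegative, and every zero in $(\OS^*)^n\times k^*$ is admissible for the choice $\rho_w=\max|a_{\alpha j}|_w$.

The next theorem says that the defect is rarely large. Its proof chooses a basis of monomials at each place, a method that comes from \cite{CZ2} and \cite{EF1}. It will be important that the height of $\Psi$ may be as large as that of the point.

\begin{theorem}\label{key}
Suppose that $\Psi$ is irreducible, and let $0<\varepsilon<1$. There is an effective $C=C(n,D,\varepsilon)$ such that, for the admissible zeros with
\[
\Theta:=\hgt(\bx)+\hgt(y)+B\geq C\quad\text{and}\quad\delta\geq\varepsilon\Theta,
\]
the points $\bx$ lie on at most $C^s$ hypersurfaces of $\mathbb G_m^n$ of degree at most $C$, defined over $k$.
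\end{theorem}

\begin{proof}
We may assume that $\Psi$ is a polynomial divisible by no $X_i$. For an integer $N\geq2$, define sets of monomials
\begin{align*}
\mathcal A&=\{\mathbf X^\alpha Y^j:0\leq\alpha_i<N^2+\deg_{X_i}\Psi,\ 0\leq j<N+r\},\\
\mathcal B&=\{\mathbf X^\alpha Y^j:0\leq\alpha_i<N^2,\ 0\leq j<N\},
\end{align*}
and put $b=|\mathcal B|$ and $\ell=|\mathcal A|-b\geq2$. Summing the exponents of $Y$ gives
\begin{equation}\label{expo}
\sum_{\mathcal A}j-\sum_{\mathcal B}j=b(r+\varepsilon'),\qquad 0\leq\varepsilon'=O(1/N).
\end{equation}
Fix $N$ so that $\varepsilon'\leq\varepsilon/2$.

Consider multiplication by $\Psi$ as a map between the linear spans, $\langle\mathcal B\rangle\to\langle\mathcal A\rangle$. Its image consists of all multiples of $\Psi$ in $\langle\mathcal A\rangle$, and its cokernel $E$ has dimension $\ell$. For $J\subset\mathcal A$ with $|J|=\ell$, let $\Delta_J$ be the maximal minor obtained by deleting the rows in $J$. Choose a basis of $E$ in which the images of the monomials in $J$ have determinant $\pm\Delta_J$, for every $J$. Let $\mathbf z\in k^\ell$ be the vector of values of this basis at $(\bx,y)$. Each $\mu\in\mathcal A$ defines a linear form $L_\mu$ with $L_\mu(\mathbf z)=\mu(\bx,y)$. For the set $\mathcal L$ of these forms, $\log H_{\mathcal L}=O(B)$.

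The $\Delta_J$ are forms of degree $b$ over $\mathbb Z$ in the coefficients $a_\mu$ of $\Psi$. They have no nontrivial common zero over any field, because multiplication by a nonzero polynomial is injective. The Nullstellensatz over $\mathbb Z$ therefore gives
\[
\max_J\log|\Delta_J|_w\geq b\max_\mu\log|a_\mu|_w-O_w(1),
\]
for arbitrary coefficients in any valued field extending $(k,w)$. Apply this to $\Psi(x_1X_1,\ldots,x_nX_n,y_wY)$, where $y_w$ is an element of such a field with $|y_w|_w=\rho_w$. Writing $\omega_w(\mathbf X^\alpha Y^j)=\log(|\bx^\alpha|_w\rho_w^j)$, we find a set $J_w$ with $\Delta_{J_w}\neq0$ and
\[
\sum_{J_w}\omega_w-\log|\Delta_{J_w}|_w\leq\sum_{\mathcal A}\omega_w-\sum_{\mathcal B}\omega_w-b\max_\mu\bigl(\log|a_\mu|_w+\omega_w(\mu)\bigr)+O_w(1).
\]
For $w\notin S$ the function $\omega_w$ does not depend on the zero, and we take $J_w$ independent of it too. There are at most $C^s$ possibilities for $(J_w)_{w\in S}$, and we fix one.

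Put $\Delta=\prod_w|\Delta_{J_w}|_w$ and $\sigma=\sum_w\log\rho_w\leq\Theta$. Summing over $w$, and using \eqref{expo} and the product formula, we obtain
\begin{equation}\label{gain}
\sum_w\sum_{J_w}\omega_w-\log\Delta\leq b(\varepsilon'\sigma-\delta)+O(1)\leq-\varepsilon\Theta/3.
\end{equation}

Let $\log Q=K\Theta$, where $K$ is a large constant. Let $\bar\omega_w$ be the mean of $\omega_w$ on $J_w$, and put $c_{\mu w}=(\omega_w(\mu)-\bar\omega_w)/\log Q$ for $\mu\in J_w$. For $K$ large enough, $\|\mathbf c\|:=\sum_w\max_\mu|c_{\mu w}|\leq1$ and $Q\geq H_{\mathcal L}$. Since $\log|L_\mu(\mathbf z)|_w\leq\omega_w(\mu)$, inequality \eqref{gain} gives
\[
\prod_w\max_{\mu\in J_w}|L_\mu(\mathbf z)|_wQ^{-c_{\mu w}}\leq\Delta^{1/\ell}Q^{-2\eta},\qquad\eta=\frac{\varepsilon}{6K\ell}.
\]
Also $Q\geq\ell^{1/\eta}$, as $\Theta\geq C$.

The part of $\mathbf c$ indexed by $w\notin S$ is a multiple of a fixed vector. So $\mathbf c$ lies in the unit ball of a fixed space of dimension at most $\ell s+1$, whose elements satisfy $\sum_\mu c_{\mu w}=0$ for all $w$. Cover this ball by $C^s$ balls of radius $\eta$. Replacing $\mathbf c$ by a nearest center multiplies the left side above by at most $Q^\eta$. By Theorem \ref{EF}, $\mathbf z$ lies in one of $C^s$ proper subspaces.

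Each subspace yields a polynomial $G\in\langle\mathcal A\rangle$, not divisible by $\Psi$, with $G(\bx,y)=0$. Eliminating $Y$ between $G$ and the irreducible polynomial $\Psi$ gives the required hypersurface.
\end{proof}

Our first application is a quantitative form of a result of D\`ebes \cite{De}; see also \cite{SS}. The proof is in the spirit of \cite{CZ1}.

\begin{lemma}\label{curve}
Let $P\in k[X^{\pm1},T]$ be nonzero, with height at most $B$ and exponents at most $D$ in absolute value, and let $m=D!$. Consider pairs $(x,M_0)$ where $x\in\OS^*$, $\hgt(x)\geq CB$, and $M_0\in k[T]$ is a monic factor of $P(x,T)$ whose coefficients are bounded by $\rho_w$ at each $w\notin S$. For all but $C^s$ such pairs, there are an $m$th root $\xi$ of $x$ and a factor $M\in\kb[X^{\pm1}][T]$ of $P(X^m,T)$, monic in $T$, with $M(\xi,T)=M_0$.
\end{lemma}

\begin{proof}
An extension of $k$ of bounded degree multiplies $s$ by at most a constant, so we may make such extensions freely. There are at most $m^s$ classes of $S$-units modulo $m$th powers. Treating one class at a time, we may assume that $x=\xi^m$ with $\xi\in\OS^*$. We will use repeatedly that $\xi$ is not a root of a nonzero polynomial of bounded degree and height $O(B)$.

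Let $y$ be a coefficient of $M_0$. We claim that, apart from $C^s$ values of $\xi$, we have $y=z(\xi)$ for a Laurent polynomial $z$ of bounded degree whose coefficients have height $O(B)$. We may assume that $y\neq0$.

The roots of $P(X^m,T)$ lie in $\kb((X))$ by Puiseux's theorem. Form the resolvent whose roots are the corresponding coefficients of all its monic factors of degree $\deg M_0$ over $\kb((X))$. Taking a factor of this resolvent, we see that $(\xi,y)$ is a zero of one of boundedly many absolutely irreducible polynomials $\Psi(X,Y)$, of bounded degree and height $O(B)$, whose roots all lie in $\kb((X))$. Let $r=\deg_Y\Psi\geq1$. Note that $\hgt(y)=O(\hgt\xi)$.

If the leading coefficient of $\Psi$ has at least two terms, these terms alone show that $\delta\geq\hgt(\xi)-O(B)$. Theorem \ref{key} then leaves $C^s$ values of $\xi$. So we may take $\Psi$ monic in $Y$. If $r=1$, the claim follows.

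Suppose that $r\geq2$. Let $z_0(X)$ be the mean of the roots of $\Psi$, and let $\nu$ be the least order at $X=0$ of their differences from $z_0$. The substitution $Y\mapsto z_0+X^\nu Y$ leads to a monic irreducible $\Psi^*\in k[X,Y]$ with a zero $(\xi,y^*)$. The roots $\gamma_1,\ldots,\gamma_r$ of $\Psi^*(0,Y)$ have sum zero and are not all zero, so they are not all equal. None equals $y^*$, since $\Psi^*(X,\gamma_i)\neq0$.

If $|\xi|_w<1$, then $\log|y^*|_w\leq O_w(B)$, and hence $\log|\Psi^*(0,y^*)|_w\leq\log|\xi|_w+O_w(B)$. So for some $i$,
\[
\sum_{w\in S}\log^+|y^*-\gamma_i|_w^{-1}\geq\hgt(\xi)/r-O(B).
\]
The monic polynomial $\Psi^*(X,\gamma_i+Y)$ has a term $aY^j$ with $a\in k^*$ and $j<r$. Its zero $(\xi,y^*-\gamma_i)$ therefore has defect at least $\hgt(\xi)/r-O(B)$, and Theorem \ref{key} again leaves $C^s$ values of $\xi$. This proves the claim.

Applying the claim to each coefficient gives a monic $M$ with $M(\xi,T)=M_0$. The remainder of $P(X^m,T)$ on division by $M$ has bounded degree and height $O(B)$, and it vanishes at $X=\xi$. So it is zero.
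\end{proof}

\section{Counting Isolated Solutions}

We return to \eqref{unit}, with $B=1+\hgt(f,g,h)$.

\begin{theorem}\label{count}
Let $1\leq e<d$. If $e\geq2$, assume that $k(f/h,g/h)=k(T)$. If no two of the derivatives $f',g',h'$ are proportional, then \eqref{unit} has at most $(CB)^{2s}$ isolated solutions of degree $e$, and at most $C^s$ of them have $\hgt(u,v)>CB$. Without the condition on the derivatives, the same holds with $B$ replaced by an effectively computable number depending on $f,g,h,k$, and $S$.
\end{theorem}

We keep these hypotheses for the whole section. Scale $(f,g,h)$ so that one coefficient is $1$, and write
\[
\Phi=Uf(T)+Vg(T)-h(T)=\sum_{j=0}^d\Phi_j(U,V)T^j,\qquad \Lambda_i=Uf'(i)+Vg'(i)-h'(i)
\]
for $i=0,1$. After translating $T$ by an integer of size $O(1)$, we may assume that:
\begin{itemize}
\item each of $\Phi_0,\Lambda_0,\Lambda_1$ has three nonzero coefficients;
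\item $\Phi_0$ and $\Phi_d$ are not proportional;
\item each nonconstant quotient of two of $f',g',h'$ takes different values at $0$ and $1$.
\end{itemize}
Let $\Gamma$ be the set of numbers $-a'/a$, where $a,a'$ are two coefficients of the same $\Lambda_i$. If two of the derivatives are proportional, and only then, we enlarge $B$ so that
\begin{equation}\label{baker}
\sum_{w\in S}\log^+|c-\gamma|_w^{-1}\leq\frac{\hgt(c)}{4d}+B\qquad(\gamma\in\Gamma,\ c\in\OS^*\setminus\Gamma).
\end{equation}
This can be done effectively by the theory of linear forms in logarithms; see also \cite[\S5.4]{BG}.

Let $t_1,\ldots,t_d$ be the roots of $\Phi$. For $J\subset\{1,\ldots,d\}$ with $|J|=e$, put $t_J=\prod_{i\in J}t_i$. With $E=\binom{d-1}{e-1}$, define
\begin{gather*}
\Psi_0=Y-\Lambda_0,\qquad\Psi_1=Y-\Lambda_1,\\
\Psi_2=\Phi_d^E\prod_J(Y-t_J),\qquad\Psi_3=\prod_J(Y-\Phi_0/t_J).
\end{gather*}
The theorem on symmetric functions, applied to the $t_i$ and to the $1/t_i$, shows that these lie in $k[U,V,Y]$ and have coefficients of height $O(B)$. The constant term of $\Psi_2$ in $Y$ is $\pm\Phi_0^E$.

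By a \emph{coset} we mean a curve $W:U^qV^{-p}=c$ with $p,q$ coprime. Fix $p',q'$ with $p'q-q'p=1$, and parametrize $W$ by
\[
U=c^{p'}X^p,\qquad V=c^{q'}X^q.
\]
A subscript $W$ denotes the result of this substitution. For a point $(u,v)\in(\OS^*)^2$ of $W$, both $c$ and the parameter $x=u^{-q'}v^{p'}$ are $S$-units. We call $W$ \emph{special} if $pq(p-q)=0$. If $W$ is not special, then $\Phi_W$ is a power of $X$ times a trinomial as in Lemma \ref{tri}, with
\begin{equation}\label{theta}
\theta=\pm(cf^qg^{-p}h^{p-q})^{\pm1}.
\end{equation}

\begin{lemma}\label{irr}
The $\Psi_i$ are irreducible. There is an effective $C'$, depending only on $d,p,q$, such that the $\Psi_{i,W}$ are irreducible in $\kb[X^{\pm1},Y]$ whenever $\hgt(c)>C'B$.
\end{lemma}

\begin{proof}
Only $i=2,3$ need an argument. First let $c$ be transcendental, and let $F$ be the algebraic closure of $k(c)$. If $W$ is special, then $\Phi_W$ is, up to a unit, linear in $X$ with coprime coefficients. If not, then \eqref{theta} shows that $\theta$ is unramified over $\lambda(m/n)$, and Lemma \ref{tri}(b) applies. In both cases $\Phi_W$ is irreducible, so its Galois group $G$ over $F(X)$ is transitive.

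For $e\geq2$ we claim that $G=\mathfrak S_d$. The map $(f:g:h)$ is birational onto a plane curve of degree $d$, and $\Phi$ describes its generic line section. So $\Phi$ has group $\mathfrak S_d$ over $\kb(U,V)=\kb(c,X)$, and the inertia along the dual curve is generated by a transposition \cite[Ch.~III, \S1]{ACGH}. The dual curve is not a line. If $U^qV^{-p}$ were constant on it, it would be stable under a one-dimensional diagonal torus, and by biduality so would the original curve. Then $f/h$ and $g/h$ would be multiplicatively dependent modulo constants, contrary to coprimality. Hence the valuation along the dual curve is unramified in $F(X)$. Thus $G$ is a normal subgroup of $\mathfrak S_d$ containing a transposition, which proves the claim.

So the $t_J$ are conjugate over $F(X)$. They are also distinct. This is clear for $e=1$. For $e\geq2$, a relation $t_J=t_{J'}$ with $J\neq J'$ gives $t_i^2=t_j^2$ for some $i\neq j$ on applying a transposition. Then $t_i=-t_j$ for all $i\neq j$, which is impossible as $d\geq3$.

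Finally, $\Psi_3$ is monic, while $\Phi_0$ and $\Phi_d$ have at most one common zero, which is defined over $k$ and so is not on $W$. Hence neither $\Psi_i$ nor $\Psi_{i,W}$ has a nonunit factor free of $Y$, and both are irreducible.

By Noether's theorem \cite[Ch.~V, Theorem 2A]{Sch}, the polynomials of degree at most $N$ that have smaller degree or are not absolutely irreducible are cut out by effectively computable forms over $\mathbb Z$. After removing a power of $X$ from $\Psi_{i,W}$, one of these forms gives a nonzero Laurent polynomial in $c$. Its roots have height at most $C'B$.
\end{proof}

Call a solution of degree $e$ \emph{regular} if $\Phi_0\Phi_d\Lambda_0\Lambda_1$ does not vanish at $(u,v)$. For such a solution, let $t_1,\ldots,t_d$ now denote the roots of $\Phi(u,v,T)$, and let $I$ index the conjugates of $t$. Then
\[
y_0=\Lambda_0(u,v),\quad y_1=\Lambda_1(u,v),\quad y_2=t_I,\quad y_3=\Phi_0(u,v)/t_I
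\]
lie in $k^*$, and $\Psi_i(u,v,y_i)=0$. Either $\Psi_i$ has constant leading coefficient, or $i=2$ and $t$ is integral. So these zeros are admissible for a choice of $\rho_w$ that is independent of the solution and has $\sum_{w\notin S}\log\rho_w=O(B)$.

\begin{lemma}\label{large}
For a regular solution, let $\delta_i$ be the defect of the zero $(u,v,y_i)$ of $\Psi_i$. Then
\[
\hgt(u,v)\leq4d(\delta_0+\delta_1+\delta_2+\delta_3)+O(B).
\]
If $(u,v)$ lies on a coset $W$ with $c\notin\Gamma$, the same holds for the defects of the zeros $(x,y_i)$ of the $\Psi_{i,W}$.
\end{lemma}

\begin{proof}
Write $\varphi_j=\Phi_j(u,v)$. For $w\in S$, put $N_w=\max(1,|u|_w,|v|_w)$ and
\begin{align*}
L_w&=\log|\varphi_d|_w,&\kappa_w&=\log N_w-\log\max_{j\geq1}|\varphi_j|_w,\\
\lambda_w^+&=\sum_J\log^+|t_J/t_I|_w,&\lambda_w^-&=\sum_J\log^+|t_I/t_J|_w.
\end{align*}
Omitting the subscript denotes the sum over $w\in S$. We have $\kappa_w\geq-O_w(B)$, and $L\geq-O(B)$ by the product formula.

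Let $R_w$ and $r_w$ be the largest and smallest of the $|t_i|_w$. If $i\in I$ and $j\notin I$, then $t_j/t_i$ is one of the quotients $t_J/t_I$. Since $0<e<d$, any two indices are linked by at most two such pairs. Hence
\[
\log(R_w/r_w)\leq2(\lambda_w^++\lambda_w^-).
\]
Expressing $\varphi_j/\varphi_0$ in terms of the $1/t_i$ gives $\log|\varphi_j|_w\leq\log N_w-j\log r_w+O_w(B)$, and so
\[
\log^+r_w\leq\kappa_w+O_w(B).
\]
Expressing $\varphi_j/\varphi_d$ in terms of the $t_i$ gives
\[
\log N_w\leq\kappa_w+L_w+(d-1)\log^+R_w+O_w(B).
\]
Combining these three inequalities and summing over $S$, we find
\begin{equation}\label{roots}
\hgt(u,v)\leq2d(L+\lambda^++\lambda^-+\kappa)+O(B).
\end{equation}

We now bound the defects from below, for $\Psi_i$ and $\Psi_{i,W}$ at the same time. Let $w\in S$. Up to $O_w(1)$, the logarithm of the largest monomial is at least that of the largest term of $\Psi_i(u,v,Y)$ at $Y=y_i$. For a polynomial $a\prod(Y-\beta_J)$, the latter is $\log\bigl(|a|_w\prod\max(|y_i|_w,|\beta_J|_w)\bigr)+O_w(1)$. So $w$ contributes at least $EL_w+\lambda_w^+-O_w(1)$ to $\delta_2$, and at least $\lambda_w^--O_w(1)$ to $\delta_3$.

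A place $w\notin S$ contributes nonnegatively to $\delta_0,\delta_1,\delta_3$. It contributes at least $-O_w(B)$ to $\delta_2$, by Gauss's lemma applied to the constant term $\pm\Phi_0^E$. On $W$ we use here that one of the exponents $p,q,0$ differs from the other two, so that some coefficient of $\Phi_{0,W}$ is an $S$-unit times $f(0)$, $g(0)$, or $h(0)$. Thus
\begin{equation}\label{d23}
\delta_2+\delta_3\geq L+\lambda^++\lambda^--O(B).
\end{equation}

For $i=0,1$ and $w\in S$, we have $\log|y_i|_w\leq\log N_w-\kappa_w+O_w(B)$. The largest monomial of $\Lambda_i$ has logarithmic size $\log N_w+O_w(B)$, and the same is true of $\Lambda_{i,W}$ if $W$ is not special. In these cases $\delta_0+\delta_1\geq\kappa-O(B)$.

If $W$ is special, two monomials of $\Lambda_i$ merge into one with a factor $c-\gamma_i$, where $\gamma_i\in\Gamma$. This lowers the logarithm of the largest monomial by at most $\mu_{iw}+O_w(B)$, where $\mu_{iw}=\log^+|c-\gamma_i|_w^{-1}$. As all local terms of $\delta_0$ and $\delta_1$ are nonnegative,
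\[
\delta_0+\delta_1\geq\kappa-\sum_{w\in S}\min(\mu_{0w},\mu_{1w})-O(B).
\]
If $\gamma_0\neq\gamma_1$, the sum is $O(B)$. If $\gamma_0=\gamma_1$, two of the derivatives are proportional, and \eqref{baker} bounds the sum by $\hgt(u,v)/(4d)+B$. In every case the lemma follows from \eqref{roots} and \eqref{d23}.
\end{proof}

\begin{lemma}\label{cosets}
For the solutions of degree $e$ with $\hgt(u,v)>CB$, the points $(u,v)$ lie on at most $C^s$ cosets with $|p|,|q|\leq C_0$, where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
For a regular solution, $\hgt(y_i)=O(\hgt(u,v))$, and some $\delta_i$ is at least $\hgt(u,v)/(17d)$ by Lemma \ref{large}. By Lemma \ref{irr} and Theorem \ref{key}, $(u,v)$ lies on one of $C^s$ curves of bounded degree. For the other solutions it lies on $\Phi_0\Phi_d\Lambda_0\Lambda_1=0$.

By Evertse, Schlickewei, and Schmidt \cite{ESS}, an equation $a_1x_1+\cdots+a_nx_n=1$ with $a_i\in k^*$ has at most $\exp((6n)^{3n}(ns+1))$ solutions in $S$-units with no vanishing subsum. Apply this to the minimal vanishing subsums of the equation of each curve. It follows that at $(u,v)$ one of boundedly many nonconstant monomials, with bounded exponents, takes one of $C^s$ values.
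\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
A pair $(u,v)$ belongs to at most $d$ isolated solutions. By Lemmas \ref{small} and \ref{cosets}, it is enough to show that a coset $W$ with $|p|,|q|\leq C_0$ carries at most $C^s$ isolated solutions of degree $e$ with $\hgt(u,v)>CB$. Let $C_1$ be a large constant, and take $C$ large compared with $C_1$.

Suppose that $\hgt(c)\leq C_1B$. Then $\hgt(x)$ exceeds a large multiple of $B$. We apply Lemma \ref{curve} to $\Phi_W$ and the minimal polynomial of $t$. The coefficients of the latter are suitably bounded outside $S$, since either $t$ is integral or $\Phi_d$ is a monomial. With $C^s$ exceptions we obtain a factor $M$, and then $M(\xi X,T)$ divides $uX^{mp}f+vX^{mq}g-h$. So these solutions are parametric.

Suppose that $\hgt(c)>C_1B$. Then $c\notin\Gamma$, the $\Psi_{i,W}$ are irreducible, and $W$ is not contained in $\Phi_0\Phi_d\Lambda_0\Lambda_1=0$. So all but boundedly many of the solutions on $W$ are regular. For each regular one, some $(x,y_i)$ has defect at least $\hgt(u,v)/(17d)$ for $\Psi_{i,W}$. Apply Theorem \ref{key} with $n=1$, and with a constant multiple of $B+\hgt(c)$ in place of $B$. Then $\Theta$ lies between two constant multiples of $\hgt(u,v)$, and we obtain at most $C^s$ values of $x$.
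\end{proof}

\section{Parametric Solutions}

It remains to decide when parametric solutions exist.

\begin{proof}[Proof of Theorem \ref{gen}]
We impose the following conditions, for every ordering $A_1,A_2,A_3$ of $f,g,h$.
\begin{enumerate}
\item[(i)] The zeros of $fgh$ are simple. The values of $A_2/A_3$ at the zeros of $A_1$ differ from one another, from its value at $\infty$, and from its branch points. If $\deg A_2=\deg A_3$, then $A_2/A_3$ is unramified at $\infty$.
\item[(ii)] For coprime $0<m<n\leq2C_0$, every fiber of $\theta=A_1^mA_3^{n-m}/A_2^n$ over $\kb^*$ has at least $\deg\theta-1$ points.
\end{enumerate}
Condition (i) clearly holds for general $f,g,h$. For (ii), let $N$ be the number of distinct zeros and poles of $\theta$ on $\PP^1$. Up to an automorphism of the source, $\theta$ is a general member of the irreducible $(N+1)$-dimensional family of rational functions with the same orders of zeros and poles. By the Riemann--Hurwitz formula, the total ramification over $\kb^*$ is $N-2$. There are finitely many covers of given degree and branch locus, so the members with at most $N-3$ branch points in $\kb^*$ form a family of dimension at most $(N-3)+3$. A general member thus has $N-2$ branch points in $\kb^*$, which gives (ii).

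Condition (i) has three consequences. First, the fiber of $(f:g:h)$ through a zero of $f$ is a single reduced point, so $k(f/h,g/h)=k(T)$. Second, for $c\in\kb^*$ the function $(A_2+cA_3)/A_1$ has degree at least $d-1$ and has a simple zero or pole. Indeed, either nothing cancels and the degree of the numerator drops by at most one, or the numerator is squarefree of full degree and exactly one linear factor cancels. Third, and as a result, $f,g,h$ are linearly independent.

Let $(t,u,v)$ be a parametric solution of degree $e\leq d-2$. By linear independence, it comes from a factor $M$ of $P(X^\ell,T)$, where $\ell\geq1$ and
\[
P=uX^pf+vX^qg-h,\qquad\gcd(p,q)=1.
\]
Enlarge $k$ and $S$ so that $M$ has coefficients in $\OS$ and there is an $S$-unit $\xi$ of infinite order. The roots of $M(\xi^j,T)$, for $j\geq1$, give solutions of degree at most $e$ above the points $(u\xi^{j\ell p},v\xi^{j\ell q})$. By Lemma \ref{cosets}, infinitely many of these points lie on one coset with exponents bounded by $C_0$. Hence $|p|,|q|\leq C_0$.

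If $pq(p-q)\neq0$, then $P$ is irreducible by (ii) and Lemma \ref{tri}(b). On the curve defined by the corresponding trinomial, $X$ is a local parameter at $(X,T)=(0,\gamma)$ for any zero $\gamma$ of $A_3$. So $X$ is not a proper power in the function field, and $P(X^\ell,T)$ is irreducible by Kummer theory. Its degree in $T$ is $d$, which contradicts the existence of $M$.

If $pq(p-q)=0$, then $P(X^\ell,T)$ is a unit times $c'X^{\pm\ell}A_1+A_2+cA_3$, with $c,c'\in\kb^*$. By the second consequence of (i), this is a divisor of $A_1$ times an irreducible polynomial of degree at least $d-1$ in $T$. So $M$ divides $A_1$, and the solution is trivial.

Thus every nontrivial solution of degree at most $d-2$ is isolated. If at most one $d_i$ equals $1$, then no two of the derivatives of a general triple are proportional. Theorem \ref{count} now gives all the assertions.
\end{proof}

For solutions of degree one, the next lemma shows that $t$ has degree at most two in the parameter. When $d_1+d_2=d_3$ and $d_1\geq d_2$, the corresponding bound in \cite{Le} is $1+(d_1-1)/d_2$.

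\begin{lemma}\label{two}
Let $z\in\kb[X^{\pm1}]$ be nonconstant, let $a,b\in\kb^*$ and $(p,q)\neq(0,0)$, and suppose that
\begin{equation}\label{ident}
aX^pf(z)+bX^qg(z)=h(z),\qquad\kb(z,X^p,X^q)=\kb(X).
\end{equation}
Then $z$ has degree at most $2$ as a rational function.
\end{lemma}

\begin{proof}
Let $r=[\kb(X):\kb(z)]$. If $pq(p-q)=0$, then \eqref{ident} shows that $X^p,X^q\in\kb(z)$, so $r=1$. Otherwise, replacing $X$ by $1/X$ if necessary, assume that $z(\infty)=\infty$. Write the identity as
\[
A_1(z)Z^n+A_2(z)Z^m+A_3(z)=0,\qquad Z=X^\ell,\quad\ell\geq1,
\]
with notation as in Lemma \ref{tri}. The element $Z$ has degree $r$ over $\kb(z)$. It is integral over $\kb[z]$, because its only pole is a pole of $z$. So the trinomial has a monic factor of degree $r$ over $\kb[z]$. Specializing $z$ to a zero of $A_1$ gives
\begin{equation}\label{rm}
r\leq m.
\end{equation}

Suppose that $r\geq3$, and let $X_1,X_2,X_3$ be distinct conjugates of $X$ over $\kb(z)$. The $X_i^\ell$ are distinct, so they correspond to distinct roots $x_i$ of $\lambda(x)=\theta$, and
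\[
x_i/x_j=(X_i/X_j)^{\ell(n-m)}.
\]
At a place above $\theta=0$, exactly $m$ roots of $\lambda(x)=\theta$ vanish, and their ratios take all $m$th roots of unity as values. The other roots take the value $1$. The Galois group over $\kb(\theta)$ is $\mathfrak S_n$. So we can choose a place of the algebraic closure of $\kb(z)$ at which $x_1$ and $x_2$ vanish, $x_3=1$, and $x_1/x_2$ is a primitive $m$th root of unity. At this place $X_1/X_3$ and $X_2/X_3$ vanish.

The values of $X_1,X_2,X_3$ at this place lie in one fiber of $z$. If two of them are both $0$ or both $\infty$, their ratio takes as its value a root of unity whose order divides the ramification index of $z$ there. If $X_3\neq\infty$, it follows that $X_1=X_2=0\neq X_3$. If $X_3=\infty$, the same follows, since the poles of $z$ lie in $\{0,\infty\}$.

The ramification index of $z$ at $0$ is therefore less than $r$, and the value of $x_1/x_2$ shows that it is divisible by $m$. This contradicts \eqref{rm}.
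\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
If $X,X'$ are the roots of $Z^2-\alpha Z+\beta$, then $L_n=(X^n-X'^n)/(X-X')$. This gives
\begin{equation}\label{lucas}
L_iX^{i+j}-L_{i+j}X^i+\beta^iL_j=0,
\end{equation}
where $T=X+X^{-1}$ or $T=X-X^2$ according to the choice of $(\alpha,\beta)$. In case (b) we let $X$ run through the units of a large enough ring $\OS$, and in case (a) we let $T-\tau$ do so. Either way we obtain infinitely many nontrivial solutions.

Conversely, suppose that there are infinitely many nontrivial solutions. If $d=1$, then (a) holds with $p=q=0$. If $d\geq2$, one of the solutions is parametric by Theorem \ref{count}. Then either (a) holds with $p=q=0$, or the identity in \eqref{ident} holds for some $z\in\kb[X^{\pm1}]$ and $(p,q)\neq(0,0)$. Here $z$ is nonconstant, because the solution is nontrivial. The field $\kb(z,X^p,X^q)$ is generated by a power of $X$. Taking this power as the new variable, we may assume that the field is $\kb(X)$.

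By Lemma \ref{two}, $z$ has degree $1$ or $2$. In degree $1$ we have $z=\tau+cX^{\pm1}$, which gives (a). In degree $2$, after rescaling and possibly inverting $X$, and making an affine change of $T$, the function $z$ is $X^2$, $X+X^{-1}$, or $X-X^2$.

The first case is impossible. In it, $p$ and $q$ are not both even, and separating odd and even powers of $X$ would make one of the three terms of \eqref{ident} vanish. In the other two cases, \eqref{ident} is a linear relation over $\kb(z)$ among $1,X^i,X^{i+j}$ for some $i,j\geq1$. These three elements span the quadratic extension $\kb(X)$, so the relation is proportional to \eqref{lucas}. As $f,g,h$ have no common factor, (b) holds.
\end{proof}

\end{document}
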